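# A short proof of the convergence rate for the reconstruction of isotropic elastic moduli from noisy full-field measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two moduli of an isotropic elastic body can be recovered from two internal displacement fields by solving a gradient system in the least squares sense. Bal, Bellis, Imperiale and Monard showed that, for fields in $H^\ell$ measured with noise $\delta$ and differentiated by finite element projection, the error in $H^1$ is of order $\delta^{(\ell-2)/\ell}$. We give a short and self-contained proof of this theorem. One weighted identity yields the coercivity of the least squares problem, with an explicit constant and without compactness or unique continuation arguments. The rate then follows by inserting the exact moduli in the noisy system. The coefficients of that system need only be bounded in $L^4$, and this bound is derived from the hypotheses.

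## 1. Introduction

When the displacement of an elastic body is measured throughout its interior, the momentum equation becomes a linear first-order system for the unknown moduli. Its coefficients involve two derivatives of the measurements. Noisy data must therefore be regularized, and one wants to know how much accuracy survives.

Direct variational methods for this problem were developed in [2]. Uniqueness and stability have been studied for the Lamé parameters [3], for linearized models [4] and for anisotropic tensors [5], and a weak formulation suited to discontinuous moduli is analyzed in [6]. Our subject is the convergence theorem of Bal, Bellis, Imperiale and Monard [1, Theorem 3], which covers the whole procedure from noisy displacements to reconstructed moduli. Statement numbers refer to the arXiv version of [1].

The proof in [1], the only one we know of, has four stages. Injectivity of the noisy operator is obtained by unique continuation. Uniform coercivity is deduced by contradiction, through weak, weak-$*$ and strong limits of functions and coefficients. The noisy and exact coefficient matrices, each containing a matrix inverse, are then compared. Finally, projection estimates give the rate. The first three stages assume that the noisy coefficients are uniformly bounded in $L^\infty$. This bound is not a hypothesis of the final theorem, and it can fail when $\ell=3$ (Remark 1).

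Here the first two stages are replaced by the identity
$$\|e^{\tau x_1}\nabla v\|_{L^2}^2=\|\nabla w\|_{L^2}^2+\tau^2\|w\|_{L^2}^2,\qquad w=e^{\tau x_1}v,\quad v\in H^1_0 .$$
For large $\tau$, it absorbs any zeroth-order term with coefficients in $L^4$. The third stage is replaced by a one-line formula for the residual, in which no inverses are compared. A single scaling argument then gives both the rate and the $L^4$ bound.

The gradient system, the algorithm and the mesh sizes are those of [1], and the tools are classical. Exponential weights go back to Carleman [7], and their use in the error analysis of least squares methods is familiar from quasi-reversibility [8]. A weighted Poincaré inequality proved by integration by parts appears in [9, Lemma 2.4]. The closest precedent for our coercivity estimate is the work of De Carli, Gorbachev and Tikhonov [10]. They prove gradient inequalities with linear exponential weights, using the Fourier form of the above identity, and apply them to $|\nabla f|\le V|f|$. For uniqueness in gradient systems with merely integrable coefficients, see [11]. Our contribution is the resulting proof of the convergence theorem.

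The article is organized as follows:

(i) Sections 2 and 3 set out the hypotheses, the gradient system and the least squares problem.

(ii) Section 4 proves coercivity and stability.

(iii) Section 5 treats the differentiation of the data and proves the convergence theorem (Theorem 2).

## 2. Preliminaries

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. Functions are real-valued, $|\cdot|$ is the Euclidean or Frobenius norm, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Constants $C$ may depend on $\Omega$, on the exact problem and on the fixed parameters in the hypotheses. They never depend on the noise or on the mesh size.

For a displacement field $u_n$, $n=1,2$, write
$$\varepsilon_n=\nabla^{\rm s}u_n=\tfrac12(\nabla u_n+\nabla u_n^{\mathsf T}),\qquad t_n=\operatorname{tr}\varepsilon_n,\qquad \varepsilon_n^{\rm D}=\varepsilon_n-\tfrac{t_n}{d}I .$$
With constant density $\rho$, frequencies $\omega_n$ and moduli $\alpha,\beta$, the two fields satisfy
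$$\nabla\cdot\Big(\alpha\,\frac{t_n}{d}\,I+\beta\,\varepsilon_n^{\rm D}\Big)+\rho\,\omega_n^2u_n=0\quad\text{in }\Omega. \tag{1}$$
The following conditions are Assumptions 1 and 2 of [1].

**Assumptions 1.** *One has $\alpha,\beta\in H^1(\Omega)\cap L^\infty(\Omega)$ and $u_1,u_2\in H^2(\Omega)^d\cap W^{1,\infty}(\Omega)^d$. The tensor $E=t_1\varepsilon_2^{\rm D}-t_2\varepsilon_1^{\rm D}$ satisfies $|\det E|\ge c_0>0$ almost everywhere.*

The proof uses three textbook facts [12, 13].

* *Sobolev inequalities.* On a bounded Lipschitz domain in dimension $d\le3$, the embeddings $H^1\subset L^6$ and $H^2\subset L^\infty$ are continuous. There is $S=S(\Omega)$ with $\|w\|_6\le S\|\nabla w\|_2$ for $w\in H_0^1(\Omega)^2$. In particular, $\|\nabla w\|_2$ is an equivalent norm on that space.
* *Extension.* There is a bounded extension operator $H^\ell(\Omega)\to H^\ell(\mathbb R^d)$.
* *Bramble–Hilbert lemma.* If $U$ is a ball and $u\in H^\ell(U)$, some polynomial $q$ of degree less than $\ell$ satisfies $\|u-q\|_{H^\ell(U)}\le C|u|_{H^\ell(U)}$. Here $C$ depends only on $d$, $\ell$ and the radius.

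## 3. Reconstruction of the moduli

### 3.1. The gradient system

Let $\theta=(\alpha,\beta)^{\mathsf T}$. For a pair $v=(v_1,v_2)^{\mathsf T}$, let $\nabla v\in\mathbb R^{2d}$ be the column formed by $\nabla v_1$ and $\nabla v_2$. By the product rule in $H^1\cap L^\infty$, equations (1) read
$$A\nabla\theta+B\theta+g=0, \tag{2}$$
where
$$A=\begin{bmatrix}\frac{t_1}{d}I&\varepsilon_1^{\rm D}\\[2pt] \frac{t_2}{d}I&\varepsilon_2^{\rm D}\end{bmatrix},\qquad B=\begin{bmatrix}\frac1d\nabla t_1&\nabla\cdot\varepsilon_1^{\rm D}\\[2pt] \frac1d\nabla t_2&\nabla\cdot\varepsilon_2^{\rm D}\end{bmatrix},\qquad g=\rho\begin{bmatrix}\omega_1^2u_1\\[2pt] \omega_2^2u_2\end{bmatrix}.$$
Block multiplication gives
$$A\begin{bmatrix}d\,\varepsilon_2^{\rm D}&-d\,\varepsilon_1^{\rm D}\\ -t_2I&t_1I\end{bmatrix}=\begin{bmatrix}E&0\\0&E\end{bmatrix}. \tag{3}$$
Thus $A^{-1}$ exists and is bounded whenever the strains are bounded and $|\det E|$ is bounded away from zero.

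### 3.2. Noisy data and least squares problem

The quantities $g$, $A$ and $B$ are linear functions, with constant coefficients, of the displacements, the strains and the Hessians respectively. For $B$, this is because $t_n=\nabla\cdot u_n$ and $\nabla\cdot\varepsilon_n^{\rm D}=\frac12\Delta u_n+\frac{d-2}{2d}\nabla(\nabla\cdot u_n)$.

Let $u_{n,\delta}$, $\varepsilon_{n,\delta}$ and $\mathcal H_{n,\delta}$ be approximations of $u_n$, $\varepsilon_n$ and $\nabla^2u_n$, with total error
$$\eta=\sum_{n=1}^2\Big(\|u_{n,\delta}-u_n\|_\infty+\|\varepsilon_{n,\delta}-\varepsilon_n\|_\infty+\|\mathcal H_{n,\delta}-\nabla^2u_n\|_2\Big).$$
Substituting them in the above expressions defines $g_\delta$, $A_\delta$, $B_\delta$ and $E_\delta$. By linearity,
$$\|g_\delta-g\|_\infty+\|A_\delta-A\|_\infty+\|B_\delta-B\|_2\le C\eta. \tag{4}$$
There is $\eta_0>0$ such that, if the strain errors are at most $\eta_0$ in $L^\infty$, then $|\det E_\delta|\ge c_0/2$. The algebraic identity (3) also holds for the noisy tensors, so in that case
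$$\|A_\delta^{-1}\|_\infty\le C. \tag{5}$$
We can then set
$$M_\delta=A_\delta^{-1}B_\delta,\qquad f_\delta=-A_\delta^{-1}g_\delta,\qquad L_\delta v=\nabla v+M_\delta v .$$

The reconstruction $\theta_\delta=(\alpha_\delta,\beta_\delta)^{\mathsf T}$ minimizes $\|L_\delta\theta_\delta-f_\delta\|_2$ among pairs with the known boundary values of $\theta$. That is, it solves the normal equation
$$\theta_\delta\in\theta+H_0^1(\Omega)^2,\qquad \langle L_\delta\theta_\delta-f_\delta,\,L_\delta v\rangle_{L^2}=0\quad\text{for all }v\in H^1_0(\Omega)^2. \tag{6}$$
In [1], a common lifting of the boundary values is subtracted from $\theta_\delta$ and $\theta$. The error, written there as $(\alpha^o_\delta-\alpha^o,\beta^o_\delta-\beta^o)$, is therefore $\theta_\delta-\theta$.

## 4. Stability of the variational formulation

### 4.1. Coercivity

**Proposition 1.** *Let $R>0$ and $M\in L^4(\Omega)^{2d\times2}$ with $\|M\|_4\le R$. Put $\tau=16S^3R^4$. Then*
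$$\|\nabla v\|_2\le 2e^{\tau\operatorname{diam}\Omega}\,\|\nabla v+Mv\|_2\qquad\text{for all }v\in H_0^1(\Omega)^2 .$$

*Proof.* Translate $\Omega$ so that $0\le x_1\le\operatorname{diam}\Omega$ on it. Let $w=e^{\tau x_1}v\in H_0^1(\Omega)^2$ and $N=\|e^{\tau x_1}\nabla v\|_2$. Since $e^{\tau x_1}\nabla v_j=\nabla w_j-\tau w_je_1$ and $\int_\Omega w_j\,\partial_1w_j=0$, we have
$$N^2=\|\nabla w\|_2^2+\tau^2\|w\|_2^2 .$$
Hence $\|w\|_2\le N/\tau$ and $\|w\|_6\le SN$. By Hölder's inequality,
$$\|Mw\|_2\le R\,\|w\|_4\le R\,\|w\|_2^{1/4}\|w\|_6^{3/4}\le R\,S^{3/4}\tau^{-1/4}N=\tfrac12N .$$
It follows that $N\le\|e^{\tau x_1}(\nabla v+Mv)\|_2+\frac12N$. The claim follows because the weight lies between $1$ and $e^{\tau\operatorname{diam}\Omega}$. ∎

### 4.2. Stability with respect to the data

**Theorem 1.** *Let Assumptions 1 hold, and suppose that $\eta\le\eta_0$ and $\|M_\delta\|_4\le R$. Then (6) has a unique solution, and*
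$$\|\theta_\delta-\theta\|_{H^1(\Omega)}\le C\eta,$$
*where $C$ depends on the noisy data only through $R$.*

*Proof.* Subtracting (2), we see that the residual of the exact moduli is
$$z_\delta:=L_\delta\theta-f_\delta=A_\delta^{-1}\big[(A_\delta-A)\nabla\theta+(B_\delta-B)\theta+(g_\delta-g)\big]. \tag{7}$$
Since $\nabla\theta\in L^2$ and $\theta\in L^\infty$, estimates (4) and (5) give $\|z_\delta\|_2\le C\eta$.

In terms of the error $y=\theta_\delta-\theta\in H_0^1(\Omega)^2$, problem (6) reads
$$\langle L_\delta y,L_\delta v\rangle_{L^2}=-\langle z_\delta,L_\delta v\rangle_{L^2}\quad\text{for all }v\in H_0^1(\Omega)^2 .$$
By Proposition 1 and the embedding $H^1\subset L^4$, the left-hand side is an equivalent inner product on $H^1_0(\Omega)^2$. The Riesz representation theorem gives a unique solution $y$. Taking $v=y$ yields $\|L_\delta y\|_2\le\|z_\delta\|_2$, and Proposition 1 gives $\|y\|_{H^1}\le C\eta$. ∎

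Theorem 1 contains the stability result [1, Theorem 2], in which $M_\delta$ is assumed to be uniformly bounded in $L^\infty$.

## 5. Numerical differentiation and convergence rate

### 5.1. The projection operator

For $0<h<1$, let $\Omega$ be partitioned, up to a null set, into finitely many open elements $K$. Each element carries a finite-dimensional space $Q_K\subset W^{2,\infty}(K)$ containing the polynomials of degree at most $r$. We make explicit the usual conditions behind the uniform meshes and finite element estimates used in [1].

**Assumptions 2.** *There is $\kappa>0$, independent of $h$ and $K$, such that $\operatorname{diam}K\le\kappa h$, $|K|\ge h^d/\kappa$ and*
$$\|\nabla^mq\|_{L^\infty(K)}\le\kappa\,h^{-m-d/2}\|q\|_{L^2(K)}\qquad\text{for }q\in Q_K,\ m=1,2. \tag{8}$$

For polynomials of bounded degree on shape-regular, quasi-uniform meshes, (8) follows by scaling from the equivalence of norms in finite dimension.

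Let $P_h$ act on each element as the $L^2(K)$-orthogonal projection onto $Q_K$. Derivatives of $P_h\tilde u$ are taken element by element, and vector fields are treated componentwise. The next estimate is obtained by the standard scaling argument.

**Proposition 2.** *Let Assumptions 2 hold, and let $3\le\ell\le r+1$, $u\in H^\ell(\Omega)$ and $\tilde u\in L^\infty(\Omega)$. If $m=1$ and $2\le p\le\infty$, or if $m=2$ and $2\le p\le6$, then*
$$\|\nabla^m(P_h\tilde u-u)\|_p\le C\,h^{-m}\Big(h^{\ell-d/2+d/p}\,\|u\|_{H^\ell(\Omega)}+\|\tilde u-u\|_\infty\Big).$$

*Proof.* Extend $u$ to $H^\ell(\mathbb R^d)$. For each $K$, let $U_K\supset K$ be a ball of radius $\kappa h$ centered in $K$. We claim that
$$\|\nabla^m(P_h\tilde u-u)\|_{L^p(K)}\le C\,h^{-m}\Big(h^{\ell-d/2+d/p}\,|u|_{H^\ell(U_K)}+\|\tilde u-u\|_{L^p(K)}\Big). \tag{9}$$
Both (9) and Assumptions 2 are invariant under dilations, so it suffices to prove (9) for $h=1$. Let $q$ be the Bramble–Hilbert polynomial of $u$ on $U_K$. As $q\in Q_K$, on $K$ we have
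$$P_h\tilde u-u=P_h(\tilde u-q)-(u-q).$$
To the first term we apply (8) and the fact that $P_h$ is a contraction of $L^2(K)$. To the second we apply the embedding $H^\ell(U_K)\subset W^{m,p}(U_K)$. The left-hand side of (9) is thus at most
$$C\|\tilde u-q\|_{L^2(K)}+C\|u-q\|_{H^\ell(U_K)}\le C\|\tilde u-u\|_{L^p(K)}+C|u|_{H^\ell(U_K)},$$
which proves (9).

If $x\in U_K$, then $K$ lies within distance $2\kappa h$ of $x$. The elements are disjoint and have volume at least $h^d/\kappa$, so each point belongs to at most $C$ of the balls $U_K$. Since $p\ge2$,
$$\Big(\sum_K|u|^p_{H^\ell(U_K)}\Big)^{1/p}\le\Big(\sum_K|u|^2_{H^\ell(U_K)}\Big)^{1/2}\le C\|u\|_{H^\ell(\Omega)},$$
with a maximum on the left if $p=\infty$. Taking the $p$-norm of (9) over the elements completes the proof. ∎

### 5.2. Convergence of the reconstruction

We can now prove [1, Theorem 3].

**Theorem 2.** *Let Assumptions 1 and 2 hold. Let the solutions of (1) satisfy $u_1,u_2\in H^\ell(\Omega)^d$, where $\ell$ is an integer with $3\le\ell\le r+1$, and let the measurements satisfy*
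$$\|u_{1,\delta}-u_1\|_\infty+\|u_{2,\delta}-u_2\|_\infty\le C_0\,\delta .$$
*Define*
$$h_1=\delta^{\frac1{\ell-d/2}},\qquad h_2=\delta^{\frac1\ell},\qquad \varepsilon_{n,\delta}=\nabla^{\rm s}P_{h_1}u_{n,\delta},\qquad \mathcal H_{n,\delta}=\nabla^2P_{h_2}u_{n,\delta}.$$
*Then, for all sufficiently small $\delta>0$, problem (6) is well defined and has a unique solution, and*
$$\|\alpha_\delta-\alpha\|_{H^1(\Omega)}+\|\beta_\delta-\beta\|_{H^1(\Omega)}\le C\,\delta^{\frac{\ell-2}{\ell}},$$
*with $C$ independent of $\delta$.*

*Proof.* Let $\delta<1$. Since $h_1^{\ell-d/2}=h_2^\ell=\delta$, Proposition 2 with $(m,p)=(1,\infty)$, $(2,2)$ and $(2,4)$ gives
$$\|\varepsilon_{n,\delta}-\varepsilon_n\|_\infty\le C\frac{\delta}{h_1},\qquad \|\mathcal H_{n,\delta}-\nabla^2u_n\|_2\le C\frac{\delta}{h_2^2},\qquad \|\mathcal H_{n,\delta}-\nabla^2u_n\|_4\le C\,h_2^{\ell-2-d/4}.$$
As $\ell\ge d$, we have $\ell-d/2\ge\ell/2$, and so $h_1\ge h_2^2$. The first two bounds therefore give
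$$\eta\le C\,\delta/h_2^2=C\,\delta^{(\ell-2)/\ell}.$$
In particular $\eta\le\eta_0$ for small $\delta$, and (5) holds.

In the third bound the exponent is positive, and $\nabla^2u_n\in H^1\subset L^4$. Hence $\|B_\delta\|_4\le C$, and (5) gives $\|M_\delta\|_4\le C$. Theorem 1 applies and concludes the proof. ∎

The next two remarks are not part of the proof.

**Remark 1.** The hypotheses of Theorem 2 do not imply a uniform $L^\infty$ bound on $M_\delta$. Let $\Omega$ be a ball and $\omega_1=\omega_2=0$. Take $\alpha=1$ and $\beta=1+sb$, where $b\in H^2(\Omega)$ has an unbounded gradient and $s>0$ is small. Then $u_2(x)=x$ solves (1).

For $s=0$, the operator in (1) is $\nabla\cdot\nabla^{\rm s}$, which is an isomorphism from $(H^3\cap H^1_0)^d$ onto $(H^1)^d$ by elliptic regularity [14]. Since $H^2$ is an algebra, the term in $s$ is a perturbation of norm $O(s)$. So, for a symmetric, traceless and invertible matrix $T$, there is a solution $u_1=Tx+O(s)$ in $H^3$. Then $E=-d\,T+O(s)$ uniformly, and Theorem 2 applies with $\ell=3$.

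Here $\nabla\theta+M_\delta\theta=z_\delta\to0$ in $L^2$. If $\|M_\delta\|_\infty$ stayed bounded along a sequence $\delta\to0$, then $\nabla\beta$ would be bounded, a contradiction.

**Remark 2.** It is noted in [1] that the single mesh size $h_1=h_2=h=\delta^{1/\ell}$ suffices when $d=2$. Formula (7) shows that it also suffices when $d=3$. By Proposition 2, the strain errors are $O(h^{\ell-1-d/2})$ in $L^\infty$, so (5) still holds for small $\delta$. They are also $O(h^{\ell-1-d/4})=O(h^{\ell-2})$ in $L^4$. Since $\nabla\theta=-A^{-1}(B\theta+g)\in L^4$, we obtain
$$\|(A_\delta-A)\nabla\theta\|_2\le\|A_\delta-A\|_4\,\|\nabla\theta\|_4\le C\delta^{(\ell-2)/\ell}.$$
The rest of the argument is unchanged.

## 6. Conclusion

The convergence theorem of [1] has been proved for $d=2,3$, all frequencies and all $3\le\ell\le r+1$, with the original algorithm and mesh sizes. The proof rests on three points:

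(i) A weighted identity gives coercivity, with an explicit constant, for coefficients in $L^4$.

(ii) The least squares error is controlled by the residual of the exact moduli, which is linear in the data errors up to the bounded factor $A_\delta^{-1}$.

(iii) One projection estimate bounds both this residual and the $L^4$ norm of the coefficients, so no a priori bound on the noisy operator is assumed.
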